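\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[bookmarks,breaklinks]{hyperref}

\newcommand{\tw}{{\mathbf{tw}}}
\newcommand{\bd}{{\mathbf{bd}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{The Weak Structure Theorem and Induced Paths\\ in Graphs Excluding a Minor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The weak structure theorem of Robertson and Seymour, combined with the deletion of irrelevant vertices, solves {\sc Disjoint Paths} in polynomial time for every fixed number of paths. When the paths must also be pairwise non-adjacent, the problem is NP-complete for two paths, but it is known to be tractable on graphs of bounded genus. We determine what happens on arbitrary proper minor-closed classes. We prove that (i) in every $n$-vertex graph, the centre of a terminal-free flat wall of height $O_k(\log n)$ is irrelevant for $k$ non-adjacent paths, (ii) for every fixed $k$, {\sc Induced Disjoint Paths} is solvable in polynomial time on every proper minor-closed class, and (iii) finding four paths at pairwise distance at least three, testing for a fixed induced minor, and testing for a fixed contraction are all NP-complete on graphs excluding a fixed minor.
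\end{abstract}

\section{Introduction}

The {\em weak structure theorem}, or {\em flat wall theorem}, was proved in paper XIII of the Graph Minors series~\cite{RS13}. It states that for every graph $H$, every integer $r$, and every graph $G$, one of the following holds:
\begin{itemize}
\item[1.] $H$ is a minor of $G$,
\item[2.] the treewidth of $G$ is bounded by a function of $H$ and $r$, or
\item[3.] deleting a set of {\em apices}, of size bounded in terms of $H$, leaves a graph with a flat wall of height $r$.
\end{itemize}
Giannopoulou and Thilikos~\cite{GT} showed that the bound in the second outcome is linear in $r$, and that no apices are needed when $H$ is an apex graph. The purpose of the theorem is algorithmic. In the third outcome one finds a vertex that is {\em irrelevant} for {\sc Disjoint Paths} or for minor containment~\cite{RS21,RS22}, and deleting such vertices eventually leads to the second outcome.

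A basic question is whether this method extends to {\sl induced} containment. In general graphs it cannot, unless ${\rm P}={\rm NP}$. The problem {\sc Induced Disjoint Paths}, where no edge may join two different paths, is NP-complete for two paths~\cite{Bienstock}, even on graphs of maximum degree three~\cite{LLMT} and on string graphs~\cite{ABPT}. Testing for a fixed induced minor is also NP-complete~\cite{FKMP,KL}. The natural setting for the question is therefore that of graphs excluding a minor, where the weak structure theorem always produces a flat wall or bounded treewidth.

The known positive results concern surfaces or planar patterns. Kawarabayashi and Kobayashi~\cite{KK09,KK12} solved {\sc Induced Disjoint Paths} on planar graphs and on graphs of bounded genus. Golovach, Stamoulis, and Thilikos~\cite{GST} treated paths at any fixed pairwise distance on graphs of bounded genus. Testing for a fixed induced minor is polynomial on planar graphs~\cite{FKMP}, and on every proper minor-closed class when the pattern is planar~\cite{HKPST}. Testing for a fixed contraction is polynomial on graphs of bounded genus~\cite{KT}. To our knowledge, the complexity of each of these problems on arbitrary proper minor-closed classes was open.

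In this paper we settle all of them. {\sc Induced Disjoint Paths} is solvable in polynomial time on every proper minor-closed class, for every fixed number of paths. So is the detection of an induced subdivision of a fixed graph. On the other hand, the problem becomes NP-complete on one such class as soon as the required distance between the paths is three. The same holds for induced minors and for contractions.

As in~\cite{Adler,KK12,RS22}, our algorithm rests on the study of a solution that is extremal with respect to a family of concentric cycles. On a surface, Euler's formula forces many pieces of such a solution to run in parallel, and parallel pieces can be rerouted. This argument fails in the presence of vortices. We avoid analysing vortices altogether. We show that if there are not many parallel pieces, then the number of pieces {\sl doubles} every $O_k(1)$ cycles. Hence a flat wall of logarithmic height has an irrelevant vertex, whatever the rest of the graph looks like. Both features of~\cite{GT} are then needed. The absence of apices makes the irrelevant vertex available, and the linear bound leaves a graph of treewidth $O(\log n)$, on which dynamic programming takes polynomial time.

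The exponent of our running time depends on the number of paths and on the excluded minor. We do not know whether the problem is fixed-parameter tractable, or whether the logarithm can be removed.

The paper is organized as follows. Section~\ref{sec:prel} contains the definitions and the known results that we use. Our theorems are stated in Section~\ref{sec:stat}. Section~\ref{sec:aux} collects auxiliary lemmata, and the theorems are proved in Section~\ref{sec:proof}.

\section{Preliminaries}
\label{sec:prel}

Graphs are finite and, unless stated otherwise, simple. We write $[k]=\{1,\dots,k\}$. Two vertex sets are {\em anticomplete} if they are disjoint and no edge joins them. An {\em apex graph} is a graph that can be made planar by deleting one vertex. The {\em pyramid} $\Pi_m$ consists of the $(m\times m)$-grid and one more vertex, its {\em top}, adjacent to all others. Every apex graph is a minor of some pyramid. Walls, their perimeters, and their layers are as in~\cite{GT}.

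\paragraph{\bf Minors and decompositions.}
A {\em model} of $H$ in $G$ is a family of disjoint connected {\em branch sets} $X_h\subseteq V(G)$, $h\in V(H)$, such that an edge joins $X_h$ to $X_{h'}$ whenever $hh'\in E(H)$. If moreover $X_h$ and $X_{h'}$ are anticomplete whenever $hh'\notin E(H)$, then $H$ is an {\em induced minor} of $G$. If in addition the branch sets cover $V(G)$, then $H$ is a {\em contraction} of $G$.

The {\em adhesion sets} of a tree decomposition are the intersections of adjacent bags. The {\em torso} of a bag is the subgraph induced by it, with every adhesion set at that bag turned into a clique. We denote treewidth by $\tw$.

\begin{proposition}[Grohe~\cite{Grohe}, building on~\cite{RS16}]
\label{pr:grohe}
For every $t$ there are an integer $q$ and an apex graph $H$ such that the following can be computed in polynomial time for every $K_t$-minor-free graph: a tree decomposition with adhesion sets of size at most $q$ and, in each torso, a set of at most $q$ vertices whose deletion makes the torso $H$-minor-free.
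\end{proposition}

\begin{proposition}[\cite{DH}; for the algorithm see~\cite{GSTW}]
\label{pr:grid}
For every graph $H$ there are a constant $c$ and a polynomial-time algorithm that, given an $H$-minor-free graph and an integer $r\geq1$, finds a wall of height $r$ or a tree decomposition of width at most $cr$.
\end{proposition}

\begin{proposition}[see~\cite{JW}]
\label{pr:vortex}
For every $w$ there is a $t$ with the following property. Let $G_1$ be a plane graph, and let $u_1,\dots,u_p$ appear in this order on one of its faces. Let $G_2$ be a graph with $V(G_1)\cap V(G_2)=\{u_1,\dots,u_p\}$ that has a path decomposition $(B_1,\dots,B_p)$ of width at most $w$ with $u_i\in B_i$ for all $i$. Then $G_1\cup G_2$ is $K_t$-minor-free.
\end{proposition}

\paragraph{\bf Linkages.}
An {\em instance} is a graph $G$ with $k$ pairs $(s_1,t_1),\dots,(s_k,t_k)$ of {\em terminals}, where $s_i=t_i$ is allowed. The problem {\sc Distance-$d$ Disjoint Paths} asks for paths $P_1,\dots,P_k$, with $P_i$ joining $s_i$ to $t_i$, at pairwise distance at least $d$ in $G$. The case $d=1$ is {\sc Disjoint Paths}, and the case $d=2$ is {\sc Induced Disjoint Paths}.

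Unless we say otherwise, a {\em solution} is a solution for $d=2$. Any $k$ pairwise anticomplete connected sets, the $i$-th containing $s_i$ and $t_i$, contain a solution in which every path is induced.

A {\em linkage} is a set of disjoint paths. It is {\em vital} if it covers all vertices and no other linkage joins the same pairs of ends.

\begin{proposition}[\cite{RS21}]
\label{pr:vital}
There is a function $\ell$ such that every graph, possibly with parallel edges, that has a vital linkage with $k$ paths has treewidth at most $\ell(k)$.
\end{proposition}

\noindent One may take $\ell(k)=2^{k^{O(1)}}$ by~\cite{CGKTW}, but any bound suffices here.

\paragraph{\bf Flat regions.}
We use the formulation of flatness from~\cite{KTW,KTW2}. A {\em rendition} of a graph $K$ in a closed disk $\Delta$ consists of a set of vertices of $K$, called {\em nodes} and drawn as distinct points of $\Delta$, and of edge-disjoint subgraphs with union $K$, called {\em flaps}, such that:
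\begin{enumerate}
\item each flap contains at most three nodes, and each vertex that is not a node belongs to exactly one flap;
\item each flap is assigned a closed disk in $\Delta$, which has the nodes of the flap on its boundary and contains no other node;
\item these disks meet each other, and meet $\bd(\Delta)$, only in nodes.
\end{enumerate}
The vertices of a flap that are not nodes are its {\em inner} vertices. A {\em flat region} of $G$ is a subgraph $K$ with a rendition in a disk $\Delta$, such that every vertex of $K$ incident with an edge of $E(G)\setminus E(K)$ is a node on $\bd(\Delta)$. A wall is {\em flat} if it lies in a flat region whose nodes on $\bd(\Delta)$ belong to the perimeter of the wall, appear in the order of the perimeter, and include the four corners.

\begin{proposition}[\cite{KTW}]
\label{pr:flat}
For every $t$ there are a constant $c$ and a polynomial-time algorithm that, given a $K_t$-minor-free graph $G$ and a wall of height $cr$ in $G$, finds a set $A$ of at most $c$ vertices and a flat wall of height $r$ in $G\setminus A$, together with its flat region and the rendition.
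\end{proposition}

\section{Statement of the main results}
\label{sec:stat}

Let $K$ be a flat region of $G$. We define a plane graph $K^\flat$ in $\Delta$. Keep the nodes and the edges between nodes, and replace the inner vertices of each flap as follows.
\begin{itemize}
\item Let $a,b$ be two nodes of the flap. Suppose that they are joined by a path with at least one internal vertex, whose internal vertices are inner vertices of the flap and are not adjacent to its third node (if there is one). Then add a {\em side vertex} adjacent to $a$ and $b$.
\item If the flap has three nodes, and some connected set of its inner vertices has an edge to each of them, add a {\em centre vertex} adjacent to the three nodes.
\end{itemize}
All of this can be drawn without crossings in the disk of the flap. We write $G^\flat$ for the graph obtained from $G$ by replacing $K$ with $K^\flat$.

A vertex $v$ of an instance is {\em $r$-enclosed} if it is a node of a flat region $K$ that contains no terminal, and $K^\flat$ has $r$ disjoint cycles, avoiding $\bd(\Delta)$, each of which bounds a closed disk in $\Delta$ containing $v$. For example, if the flat region of a flat wall of height $2r+O(1)$ contains no terminal, then the layers of the wall show that the nodes at its centre are $r$-enclosed.

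Our first theorem holds in all graphs.

\begin{theorem}
\label{th:irr}
Consider an instance with $k$ pairs in an $n$-vertex graph $G$, and let $v$ be an $r$-enclosed vertex, where
$$r>10\,(\ell(k)+2)\,\lceil\log_2 n\rceil.$$
If the instance has a solution, then it has a solution that avoids $v$.
\end{theorem}

\begin{theorem}
\label{th:alg}
For all fixed $k$ and $t$, {\sc Induced Disjoint Paths} with $k$ pairs is solvable in polynomial time on $K_t$-minor-free graphs.
\end{theorem}

\begin{theorem}
\label{th:hard}
There are an integer $t$ and graphs $H$ and $H'$ such that the following problems are NP-complete on $K_t$-minor-free graphs:
\begin{enumerate}[(a)]
\item for each fixed $d\geq3$, {\sc Distance-$d$ Disjoint Paths} with four pairs;
\item deciding whether $H$ is an induced minor of the input graph;
\item deciding whether $H'$ is a contraction of the input graph.
\end{enumerate}
\end{theorem}

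\section{Some auxiliary lemmata}
\label{sec:aux}

\subsection{An invariance lemma for flaps}

\begin{lemma}
\label{le:flap}
Let $K$ be a flat region that contains no terminal. If $G$ has a solution, then so does $G^\flat$. If $G^\flat$ has a solution that avoids a node $v$, then so does $G$.
\end{lemma}

\begin{proof}
A path that visits an inner vertex of a flap, or a vertex that replaces the inner vertices, contains two nodes of that flap. So at most one path of a solution does this for any given flap.

Take a solution in $G$, and consider a subpath between two nodes $a,b$ whose interior is non-empty and consists of inner vertices of a flap. If this interior has no edge to a third node, replace it by the side vertex for $a,b$. Otherwise the centre vertex exists and the third node lies on no other path of the solution, so we use the centre vertex. After all replacements we have pairwise anticomplete connected sets in $G^\flat$.

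Conversely, take a solution in $G^\flat$. Replace each of its side vertices and centre vertices by the set of inner vertices that witnesses its existence. This set has the same neighbours among the nodes as the vertex that it replaces, and inner vertices of different flaps are non-adjacent. So we get pairwise anticomplete connected sets in $G$ that use the same nodes as before.
\end{proof}

\subsection{Pyramids and treewidth}

The next lemma is an algorithmic form of the apex-free weak structure theorem of~\cite{GT}. The way in which the apices are removed is taken from that paper.

\begin{lemma}
\label{le:find}
For every apex graph $H$ and every $k$ there are a constant $c$ and a polynomial-time algorithm that, given an $H$-minor-free instance with $k$ pairs and an integer $r\geq1$, finds an $r$-enclosed vertex or a tree decomposition of width at most $cr$.
\end{lemma}

\begin{proof}
Fix $g$ such that $g^2>2k$ and $H$ is a minor of $\Pi_g$. By Propositions~\ref{pr:grid} and~\ref{pr:flat}, we find either the decomposition, or a set $A$ of bounded size and a flat wall $W$ of height $c'r$ in $G\setminus A$. Here $c'$ is a constant that we may choose as large as we wish, and the bound on $|A|$ does not depend on it.

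We use the usual description of subwalls in a rendition (see~\cite{KTW,SST}). Let $W'$ be a subwall away from the perimeter of $W$. Following the perimeter of $W'$ along the disks of the flaps gives a closed curve that meets these disks only in nodes and encloses the interior of $W'$. Subwalls that lie side by side give curves bounding disjoint disks. Take the union of the flaps inside the curve, and let $K(W')$ be its component containing the interior of $W'$. This is a connected flat region of $G\setminus A$.

Let $a\in A$. Choose in $W$ a $g\times g$ array of subwalls, separated by a few rows and columns, whose height is a fixed fraction of that of $W$. Their regions $K(W')$ are disjoint, and the rest of $W$ joins them into a model of the $(g\times g)$-grid. If $a$ had a neighbour in each region, then $G$ would contain $\Pi_g$ as a minor. So we may pass to a subwall whose region contains no neighbour of $a$. We repeat this inside that subwall for the other vertices of $A$. In one further round we pass to a subwall whose region contains no terminal.

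The final region $K$ is a flat region of $G$. If $c'$ is large enough, it contains $r$ layers of the final subwall that avoid the boundary and surround a common node $v$. Replacing their passages through flaps by side or centre vertices gives $r$ disjoint closed walks in $K^\flat$, each winding once around $v$. Each of them contains a cycle enclosing $v$.
\end{proof}

\begin{lemma}
\label{le:pyr}
For every apex graph $H$ and every $s$ there is an $m$ with the following property. Let $G$ be obtained from an $H$-minor-free graph $G_0$ by gluing graphs with at most $s$ vertices onto cliques of $G_0$. Then $G$ is $\Pi_m$-minor-free.
\end{lemma}

\begin{proof}
Suppose that $G$ has a model of $\Pi_m$, where $m^2>s$. Call a vertex of $\Pi_m$ {\em hidden} if its branch set avoids $G_0$. A hidden vertex has degree less than $s$, so the top is not hidden. A maximal connected set of hidden vertices is modelled inside a single glued graph. It therefore has at most $s$ vertices, and the branch sets of its neighbours all meet the corresponding clique.

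Contract each such set onto one of its neighbours in the grid. The resulting graph is a minor of $G_0$, as is seen by intersecting the branch sets with $V(G_0)$. It consists of a vertex adjacent to all others, and of a graph obtained from the grid by contracting disjoint sets of at most $4s+1$ vertices. The latter has treewidth at least $m/(4s+1)-1$. For large $m$, the grid theorem~\cite{RS5} now shows that $H$ is a minor of $G_0$, a contradiction.
\end{proof}

\begin{lemma}
\label{le:dp}
For fixed $k$, given a tree decomposition of width $w$, {\sc Induced Disjoint Paths} with $k$ pairs is solvable in time $2^{O(w)}n^{O(1)}$.
\end{lemma}

\begin{proof}
Add auxiliary edges $t_is_{i+1}$ for $i\in[k-1]$, and add the terminals to all bags. A solution exists if and only if some set $X$ of vertices can be coloured with $[k]$ so that
\begin{itemize}
\item $s_i$ and $t_i$ belong to $X$ and have colour $i$, for each $i$;
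\item no original edge joins two different colours; and
\item $X$ is connected when the auxiliary edges are included.
\end{itemize}
This is a single connectivity requirement together with a condition on the ends of each edge. We run the rank-based algorithm for {\sc Steiner Tree} of Bodlaender, Cygan, Kratsch, and Nederlof~\cite{BCKN}, recording also the colours on the current bag. There are $(k+1)^{O(w+k)}$ partial colourings of a bag. For each of them, the algorithm keeps a representative family of $2^{O(w+k)}$ partitions.
\end{proof}

\subsection{Disjoint paths with lists}

In the problem {\sc List Paths}, every vertex has a {\em list} contained in $[4]$. There are four pairs $(s_\gamma,t_\gamma)$ of distinct terminals, and $s_\gamma,t_\gamma$ have list $\{\gamma\}$. We ask for disjoint paths $P_1,\dots,P_4$ such that $P_\gamma$ joins $s_\gamma$ to $t_\gamma$ and $\gamma$ belongs to the list of each of its vertices. We call $\gamma$ the {\em colour} of $P_\gamma$.

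\begin{lemma}
\label{le:list}
There is a $t_0$ such that {\sc List Paths} is NP-complete on $K_{t_0}$-minor-free graphs.
\end{lemma}

\begin{proof}
We reduce from {\sc Satisfiability}, with variables $x_1,\dots,x_n$ and $m\geq1$ clauses, where $n$ is even. The {\em colours of $x_i$} are $1,2$ if $i$ is odd, and $3,4$ if $i$ is even. The odd colour stands for {\sl true} and the even colour for {\sl false}. There are $2n$ {\em columns}. For $b\in[n/2]$, the variable $x_{2b-1}$ owns columns $4b-3$ and $4b-1$, and $x_{2b}$ owns columns $4b-2$ and $4b$. Thus consecutive columns belong to variables with disjoint sets of colours. The graph is the following.
\begin{enumerate}
\item Column $c$ has vertices $p_{c,0},\dots,p_{c,m}$, whose list consists of the two colours of its owner.
\item For $c\in[2n-1]$ and $j\in[m]$ there is a {\em shared vertex} $w_{c,j}$ with list $[4]$. It is adjacent to $p_{c,j-1}$, $p_{c,j}$, $p_{c+1,j-1}$, and $p_{c+1,j}$.
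\item Suppose that a literal of $x_i$ occurs in clause $j$, and let $c$ be the first column of $x_i$. Then there is a {\em literal vertex} adjacent to $p_{c,j-1}$ and $p_{c,j}$. Its list consists of the colour of $x_i$ that makes the literal true.
\item If $x_i$ owns columns $c$ and $c+2$, there is an edge $p_{c,m}p_{c+2,m}$, and a vertex $y_i$ whose list consists of the two colours of $x_i$.
\item For $i\in[n+2]$ and each of the two colours $\gamma$ that correspond to the parity of $i$, there is a vertex $q_{i,\gamma}$ with list $\{\gamma\}$. If $x_i$ owns columns $c$ and $c+2$, then $q_{i,\gamma}$ is adjacent to $y_i$ and $p_{c,0}$, and $q_{i+2,\gamma}$ is adjacent to $y_i$ and $p_{c+2,0}$.
\end{enumerate}
The terminals of colour $\gamma$ are the first and the last of the vertices $q_{i,\gamma}$.

Items 1--3 define a plane graph with $p_{1,0},\dots,p_{2n,0},p_{2n,m},\dots,p_{1,m}$ on its outer face, in this order. The rest of the graph has a path decomposition of bounded width following this order. Indeed, for a vertex in the first or the last row of columns $4b-3,\dots,4b$, take as its bag the four vertices of that row in these columns. In the first row, add $y_{2b-1}$, $y_{2b}$, and all $q_{i,\gamma}$ with $2b-1\leq i\leq 2b+2$. By Proposition~\ref{pr:vortex}, the graph is $K_{t_0}$-minor-free for an absolute constant $t_0$.

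Suppose that the four paths exist. Because of the lists, no path can change column through a shared vertex. So $P_\gamma$ visits all the vertices $q_{i,\gamma}$ in order. Between $q_{i,\gamma}$ and $q_{i+2,\gamma}$ it either uses $y_i$, or goes down the first column of $x_i$ and up the second. Hence exactly one of the two colours of $x_i$ traverses both of its columns, and we give $x_i$ the corresponding truth value. For a clause $j$, each of the $2n$ columns needs its own vertex between $p_{c,j-1}$ and $p_{c,j}$, and there are only $2n-1$ shared vertices $w_{c,j}$. So some literal vertex is used, and the clause is satisfied.

Conversely, given a satisfying assignment, send the corresponding colour of each $x_i$ through its columns and the other colour through $y_i$. For each clause $j$, choose a true literal, and let $c^*$ be the column of its literal vertex. Column $c^*$ uses this vertex, each column $c<c^*$ uses $w_{c,j}$, and each column $c>c^*$ uses $w_{c-1,j}$.
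\end{proof}

\section{The main proofs}
\label{sec:proof}

\subsection{The irrelevant vertex}

\begin{proof}[Proof of Theorem~\ref{th:irr}]
Put $N=\ell(k)+2$ and $M=10N$. By Lemma~\ref{le:flap}, we may work in $G^\flat$. Let $C_1,\dots,C_r$ be the cycles that enclose $v$, and let $D_1\supseteq\dots\supseteq D_r$ be the closed disks that they bound. The {\em depth} of a vertex is the number of these disks that contain it. The vertices of $C_j$ have depth $j$, the terminals have depth $0$, and $v$ has depth $r$. The depths of adjacent vertices differ by at most one.

Choose a solution $L$ such that
\begin{enumerate}[(i)]
\item the number of vertices of odd depth in $L$ is minimum, and
\item each path of $L$ is induced.
\end{enumerate}
We will show that $L$ avoids $v$.

\medskip
\noindent{\sl Claim 1.} Let $E\subseteq\Delta$ be a closed disk bounded by a subpath $P$ of $L$ and a curve $J$, where $J$ is part of $\bd(\Delta)$ or a path of $K^\flat$. Let $u\in V(P)$ have odd depth. Suppose that $m$ is even and that $C_m$ avoids $J$ and separates $u$ from $J$. Then $E\setminus P$ contains a vertex of $L$ whose depth differs from $m$ by at most one.

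\smallskip
\noindent{\sl Proof of Claim 1.} Every curve from $u$ to $J$ through the interior of $E$ meets $C_m$. Hence $C_m$ has a subpath $Q$ whose ends lie on $P$, on different sides of $u$, and which otherwise lies in the interior of $E$. The internal vertices of $Q$ and all their neighbours lie in $E$ and have depth between $m-1$ and $m+1$. If the claim fails, none of them belongs to $L$, except for vertices of $P$. Replacing by $Q$ the subpath of $P$ between the ends of $Q$ then gives a solution. This removes $u$ and adds only vertices of even depth, contrary to~(i).

\medskip
A {\em segment} is a subpath of $L$ in $K^\flat$, with at least one edge, that meets $\bd(\Delta)$ exactly in its two ends. Since $K$ contains no terminal, every vertex of $L$ of positive depth lies on exactly one segment. The segments, viewed as edges between their ends, form a forest on the nodes of $\bd(\Delta)$. So there are fewer than $n$ of them.

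Fix a point $o$ in the interior of $D_r$ that is not on $K^\flat$. A segment $S$ divides $\Delta$ into two closed disks, and we let $B(S)$ be the one not containing $o$. Any two such disks are nested or have disjoint interiors. Let $h(S)$ be the maximum depth of a vertex of $S$. Since each $D_j$ is connected and contains $o$, we have
\begin{equation}
\label{eq:mono}
B(S')\subseteq B(S)\quad\Longrightarrow\quad h(S')\leq h(S).
\end{equation}

\noindent{\sl Claim 2.} If $h(S)\geq4$, then $B(S)$ contains a segment $S'\neq S$ with $h(S')\geq h(S)-3$.

\smallskip
\noindent{\sl Proof of Claim 2.} Let $m+1$ be the odd one of $h(S)-1$ and $h(S)$, and let $u$ be a vertex of $S$ of depth $m+1$. Apply Claim~1 with $E=B(S)$ and $P=S$. We obtain a vertex of $L$ in $B(S)\setminus S$ of depth at least $m-1\geq h(S)-3\geq 1$. Let $S'$ be its segment.

\medskip
\noindent{\sl Claim 3.} If $h(S)>M$, then $B(S)$ contains two segments $S',S''$ with $h(S'),h(S'')\geq h(S)-M$ such that $B(S')$ and $B(S'')$ have disjoint interiors.

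\smallskip
\noindent{\sl Proof of Claim 3.} Write $h=h(S)$, and call a segment $S'$ in $B(S)$ {\em tall} if $h(S')\geq h-M$. Suppose that the claim fails. Then the tall segments form a chain $S=S_0,S_1,\dots$ with $B(S_0)\supseteq B(S_1)\supseteq\cdots$. By Claim~2 and~\eqref{eq:mono}, as long as $h(S_i)-3\geq h-M$, the segment $S_{i+1}$ exists and $h(S_{i+1})\geq h(S_i)-3$. Hence $S_0,\dots,S_{N-1}$ exist and each contains a vertex of depth at least $h-3N$. We call them {\em rows}.

Choose a set $I$ of $N$ multiples of six in the interval $[h-M+2,\,h-3N]$. For $j\in I$, the cycle $C_j$ meets every row. Let $Q_j$ be a subpath of $C_j$ from $S_0$ to $S_{N-1}$ with no internal vertex on either of them. It lies between these two rows and meets all the rows. Every segment between $S_0$ and $S_{N-1}$ that is not a row has all its vertices at depth at most $h-M-1\leq j-3$. So every vertex of $L$ on $Q_j$ belongs to a row.

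For $j\in I$, a {\em $j$-atom} is a maximal subpath of a row all of whose vertices have depth between $j-2$ and $j+2$. A {\em $j$-connector} is a component of the subgraph induced by $V(Q_j)\setminus V(L)$. By~(ii) and the spacing of $I$, the atoms are pairwise anticomplete, and so are the connectors. The two vertices next to a $j$-atom along $L$ have depth $j\pm3$, which is odd.

A $j$-connector $Y$ lies between two consecutive rows. Its neighbours in $L$ have depth at least $j-1$, so they lie on these two rows. We show that
\begin{equation}
\label{eq:atom}
\text{all neighbours of $Y$ on a given row belong to the same $j$-atom.}
\end{equation}
Let $x$ and $y$ be two such neighbours, let $P$ be the subpath of the row between them, and let $J$ be an $(x,y)$-path with non-empty interior in $Y$. The cycle $P\cup J$ bounds a closed disk $E\subseteq\Delta$. No vertex of $L$ lies in the interior of $E$, because the segment through such a vertex could not reach $\bd(\Delta)$ in both directions. Thus $E\setminus P$ contains no vertex of $L$.

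All vertices of $J$ have depth between $j-1$ and $j+1$. If $P$ is not contained in a $j$-atom, then it has a vertex $u$ of depth $j+3$ or $j-3$. Accordingly, $C_{j+2}$ or $C_{j-2}$ avoids $J$ and separates $u$ from $J$. This contradicts Claim~1 and proves~\eqref{eq:atom}.

We now define a graph $\Gamma$, possibly with parallel edges. Its vertices are the atoms and the terminals. It has
\begin{itemize}
\item an {\em old} edge for each subpath of $L$ between two consecutive atoms or terminals, and
\item a {\em new} edge for each connector that has neighbours in two different atoms.
\end{itemize}
By~\eqref{eq:atom}, a connector has neighbours in at most two atoms. The old edges form a linkage $L_\Gamma$ with $k$ paths that covers all vertices of $\Gamma$.

The atoms on the row $S_i$ form a path $R_i$ of $\Gamma$, and these $N$ paths are disjoint. The atoms that meet $Q_j$ form a connected set $T_j$ in $\Gamma$. Indeed, two consecutive vertices of $Q_j$ that both lie on $L$ belong to the same atom, and whenever $Q_j$ leaves $L$ it passes through a connector. The $N$ sets $T_j$ are disjoint, and each of them meets every $R_i$. So the sets $V(R_i)\cup T_j$ form a bramble of order at least $N$, and $\tw(\Gamma)\geq N-1>\ell(k)$.

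By Proposition~\ref{pr:vital}, there is a linkage $L'_\Gamma\neq L_\Gamma$ in $\Gamma$ joining the same pairs. It omits some old edge $e$. Terminals have degree at most one in $\Gamma$, so $e$ joins two atoms. The interior of the subpath represented by $e$ therefore contains a vertex of odd depth.

For each path of $L'_\Gamma$, take the union of its terminals, its atoms, the interiors of the subpaths represented by its old edges, and the connectors represented by its new edges. These $k$ sets are connected in $G^\flat$. They are also pairwise anticomplete. To see this, note that by~(ii) and~\eqref{eq:atom}, the set representing an edge of $\Gamma$ is anticomplete to the sets representing all other edges, and to all vertices of $\Gamma$ other than its own ends. Moreover, distinct vertices of $\Gamma$ represent anticomplete sets, unless they are the two terminals of one pair.

Hence the $k$ sets contain a solution. All of its vertices outside $L$ lie in connectors and so have even depth. It avoids the interior of the subpath represented by $e$. This contradicts~(i) and proves Claim~3.

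\medskip
By Claim~3 and induction on $q\geq0$, if $h(S)>qM$ then $B(S)$ contains $2^q$ segments $S'$ whose disks $B(S')$ have pairwise disjoint interiors. If $L$ contained $v$, then some segment would have $h(S)=r>M\lceil\log_2n\rceil$, and there would be at least $n$ segments. This is impossible, so $L$ avoids $v$.
\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{th:alg}]
We first treat graphs that exclude an apex graph.

\medskip
\noindent{\sl Claim 4.} For every apex graph $H$ and every fixed number of pairs, {\sc Induced Disjoint Paths} is solvable in polynomial time on $H$-minor-free graphs.

\smallskip
\noindent{\sl Proof of Claim 4.} Let $r=O(\log n)$ satisfy the inequality of Theorem~\ref{th:irr}, and run the algorithm of Lemma~\ref{le:find}. If it returns an $r$-enclosed vertex, delete that vertex and repeat. By Theorem~\ref{th:irr}, this does not change the answer. After at most $n$ rounds we have a tree decomposition of width $O(\log n)$, and Lemma~\ref{le:dp} applies.

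\medskip
Let $F$ be a graph and $Z\subseteq V(F)$. A {\em $Z$-forest} is a set $X\subseteq V(F)$ such that $F[X]$ is a disjoint union of paths with all their ends in $Z$. Its {\em pattern} is the graph on $X\cap Z$ obtained by dissolving the other vertices. The {\em profile} of $(F,Z)$ consists of $F[Z]$ and the set of patterns of all $Z$-forests. If $T$ is the set of terminals, then the profile of $(G,T)$ determines whether the instance has a solution. We use two properties of profiles.
\begin{enumerate}[(I)]
\item If $Z\subseteq Z^+$, then the profile of $(F,Z^+)$ determines that of $(F,Z)$. Indeed, the $Z$-forests are the $Z^+$-forests whose pattern has all its path ends in $Z$.
\item Let $F_1$ be an induced subgraph of $F$, and let $Z_1\subseteq V(F_1)$ contain $Z\cap V(F_1)$ and all vertices of $F_1$ with a neighbour outside $F_1$. If $(F_1',Z_1)$ has the same profile as $(F_1,Z_1)$, then replacing $F_1$ by $F_1'$ does not change the profile of $(F,Z)$. Indeed, a $Z$-forest meets $F_1$ in a $Z_1$-forest, which can be exchanged for any other with the same pattern.
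\end{enumerate}

\noindent{\sl Claim 5.} If $|Z|$ is bounded and $F\setminus Z$ excludes a fixed apex graph as a minor, then the profile of $(F,Z)$ can be computed in polynomial time.

\smallskip
\noindent{\sl Proof of Claim 5.} Consider a candidate pattern, that is, a disjoint union of paths on a set $Z'\subseteq Z$ that contains all edges of $F[Z']$. For each of its edges $zz'$ that is not in $F$, guess the first and the last internal vertex of the corresponding $(z,z')$-path. These two vertices may coincide. Check that they lie outside $Z$ and have exactly the prescribed neighbours in $Z'$. Then delete $Z$, and delete all neighbours of $Z'$ that were not guessed. The pattern occurs if and only if, for some guess, the guessed pairs have a solution in the remaining graph. There are polynomially many guesses, and Claim~4 applies to each.

\medskip
Now let $G$ be $K_t$-minor-free. Compute the tree decomposition of Proposition~\ref{pr:grohe} and root it. For a node $x$ of the tree, let $A_x$ be the set that the proposition deletes from the torso at $x$. Let $Z_x$ be the union of $T$ and the adhesion set between $x$ and its parent, with $Z_x=T$ at the root. Let $G_x$ be the subgraph induced by $T$ and all bags at or below $x$.

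We have $|Z_x|\leq q+2k$, so only boundedly many profiles can occur, up to renaming the vertices of $Z_x$. For each of them, fix a smallest graph with that profile, its {\em representative}. All representatives have at most $s$ vertices, where $s$ depends only on $k$ and $t$. The representative of a given profile is found by exhaustive search in constant time.

We compute the profiles of $(G_x,Z_x)$ from the leaves to the root. At a node $x$, replace $G_y$ by its representative for each child $y$, and call the resulting graph $F_x$. By~(II), the pairs $(F_x,Z_x)$ and $(G_x,Z_x)$ have the same profile.

Put $Z_x^+=Z_x\cup A_x$. The graph $F_x\setminus Z_x^+$ is a subgraph of a graph obtained from the torso minus $Z_x^+$ by gluing graphs with at most $s$ vertices onto cliques. By Lemma~\ref{le:pyr}, it excludes a fixed pyramid as a minor. So Claim~5 gives the profile of $(F_x,Z_x^+)$, and~(I) gives that of $(F_x,Z_x)$. At the root we obtain the profile of $(G,T)$.
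\end{proof}

\subsection{The hardness results}

\begin{proof}[Proof of Theorem~\ref{th:hard}]
All three problems are in NP. Let $G_0$ be a $K_{t_0}$-minor-free instance of {\sc List Paths}, as in Lemma~\ref{le:list}. We may assume that $t_0\geq4$.

\medskip
\noindent{\sl Part (a).} Replace each edge $xy$ of $G_0$ by internally disjoint paths of length $2d$, one for each colour $\gamma$ that belongs to the lists of both $x$ and $y$. Call this path a {\em $\gamma$-path}, and call its middle vertex {\em $\gamma$-private}. For each $\gamma\in[4]$, add a vertex $f_\gamma$ and join it
\begin{itemize}
\item to $s_\gamma$ by an edge,
\item to each $\gamma$-private vertex by a new path of length $d-2$, and
\item to $s_{\gamma+1}$ by a new path of length $d-1$, with indices taken modulo four.
\end{itemize}
Without the four vertices $f_\gamma$, the graph arises from a subgraph of $G_0$ by duplicating edges, subdividing edges, and attaching pendant paths. So the whole graph is $K_{t_0+4}$-minor-free.

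Suppose that $P_1,\dots,P_4$ join the terminal pairs and are at pairwise distance at least $d$. No $P_\gamma$ contains a vertex $f_\beta$, since $f_\beta$ is at distance less than $d$ from both $s_\beta$ and $s_{\beta+1}$. For $\beta\neq\gamma$, the path $P_\gamma$ contains no $\beta$-private vertex, since such a vertex is at distance at most $d-1$ from $s_\beta$. So $P_\gamma$ is a concatenation of $\gamma$-paths, and we obtain a solution of {\sc List Paths}.

Conversely, take a solution of {\sc List Paths}, and replace each edge of colour $\gamma$ by its $\gamma$-path. A path between two of the resulting paths that avoids all the $f_\beta$ traverses an entire path of length $2d$. On the other hand, $f_\beta$ is at distance at least $1$ from $P_\beta$ and at least $d-1$ from every other $P_\gamma$. So a path between two of them that passes through $f_\beta$ has length at least $d$.

\medskip
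\noindent{\sl Part (b).} Let $G_1$ be obtained from $G_0$ by making $s_1,\dots,s_4$ pairwise adjacent, and by adding, for each $\gamma\in[4]$, a vertex $f_\gamma$ adjacent to all vertices of $G_0$ whose list does not contain $\gamma$. Then $G_1$ is $K_{t_1}$-minor-free for $t_1=t_0+8\geq12$. Number the twelve {\em roots} $s_\gamma,t_\gamma,f_\gamma$ from $1$ to $12$. Let $G$ be obtained from $G_1$ by attaching, at the $i$-th root, a clique $Q_i$ on $t_1+i$ vertices that shares only this root with the rest of the graph. Then $G$ is $K_{t_1+13}$-minor-free.

To define $H$, start with pairwise adjacent vertices $\pi_1,\dots,\pi_4$. Add vertices $\varphi_1,\dots,\varphi_4$, where $\varphi_\gamma$ is adjacent to $\pi_\beta$ exactly when $\beta\neq\gamma$. For each $i\in[12]$, attach a clique $Q'_i$ on $t_1+i$ vertices. It is attached at $\pi_\gamma$ if the $i$-th root is $s_\gamma$ or $t_\gamma$, and at $\varphi_\gamma$ if the $i$-th root is $f_\gamma$. The graph $H$ does not depend on $G_0$.

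Given a solution of {\sc List Paths}, use $V(P_\gamma)$ as the branch set of $\pi_\gamma$, use $\{f_\gamma\}$ for $\varphi_\gamma$, and use the remaining vertices of the cliques $Q_i$ as single-vertex branch sets. The terminals $s_\gamma$ provide all required edges among the first eight branch sets. The lists ensure that $f_\gamma$ has no neighbour on $P_\gamma$. So $H$ is an induced minor of $G$.

Conversely, suppose that $H$ is an induced minor of $G$. A model of a clique on at least three vertices restricts to a model in a single block. Since $G_1$ is $K_{t_1}$-minor-free, there is a $j\geq i$ such that all branch sets of $Q_i'$ meet $Q_j$. Two of the cliques $Q_i'$ together have at least $2t_1+2>t_1+12$ vertices, so they cannot use the same $Q_j$. Hence $j=i$, and each branch set of $Q'_i$ contains exactly one vertex of $Q_i$.

Those branch sets of $Q'_i$ that do not contain the root are single vertices with no neighbour outside $Q_i$. The vertex at which $Q'_i$ is attached has a neighbour in $H$ outside $Q_i'$, so its branch set contains the root. Thus the branch set of $\pi_\gamma$ contains $s_\gamma$ and $t_\gamma$, and that of $\varphi_\gamma$ contains $f_\gamma$. An $(s_\gamma,t_\gamma)$-path in the branch set of $\pi_\gamma$ avoids the other roots, so it is a path of $G_0$. It contains no neighbour of $f_\gamma$, so it respects the lists. These four paths solve {\sc List Paths}.

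\medskip
\noindent{\sl Part (c).} We use a standard reduction (see~\cite{HKPST}). Let $G'$ and $H'$ be obtained from the graphs $G$ and $H$ of part~(b) by adding a vertex adjacent to all others. Then $G'$ is $K_{t_1+14}$-minor-free.

If $H$ is an induced minor of $G$, put all unused vertices into the branch set of the new vertex. This shows that $H'$ is a contraction of $G'$. Conversely, if $H'$ is a contraction of $G'$, then the branch set containing the new vertex of $G'$ represents a vertex of $H'$ adjacent to all others. Deleting any such vertex from $H'$ leaves a copy of $H$, so $H$ is an induced minor of $G$.

The theorem follows with $t=t_1+14$.
\end{proof}

We end with two consequences of Theorem~\ref{th:alg}. Together with Theorem~\ref{th:hard}(b), the first shows that induced subdivisions and induced minors behave differently on graphs excluding a minor.

\begin{corollary}
For every graph $H$ and every $t$, one can decide in polynomial time whether a $K_t$-minor-free graph has an induced subgraph that is a subdivision of $H$.
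\end{corollary}

\begin{proof}
Guess the branch vertices. Then proceed as in the proof of Claim~5, with $H$ as the pattern and with Theorem~\ref{th:alg} in place of Claim~4.
\end{proof}

\begin{corollary}
Assume that ${\rm P}\neq{\rm NP}$, and let ${\cal G}$ be a class of graphs closed under topological minors. Then {\sc Induced Disjoint Paths} is solvable in polynomial time on ${\cal G}$ for every fixed number of pairs if and only if ${\cal G}$ excludes some graph as a minor.
\end{corollary}

\begin{proof}
One direction is Theorem~\ref{th:alg}. If ${\cal G}$ excludes no minor, then it contains every graph of maximum degree at most three. On such graphs it is NP-complete to decide whether two given non-adjacent vertices of degree two lie on a common induced cycle~\cite{LLMT}. After deleting the two vertices, this question amounts to two instances of {\sc Induced Disjoint Paths} with two pairs, one for each way of pairing their neighbours.
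\end{proof}

\end{document}
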